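# Optimal semi-classical evaporative cooling: the minimal number of cuts for classical and quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evaporative cooling is often modeled as a sequence of cuts of the atomic distribution, each followed by rethermalization. We optimize this model for Maxwell–Boltzmann, Bose–Einstein and Fermi–Dirac statistics in power-law traps, over arbitrary filters acting on the total energy or on a part of it. We prove that maximizing the degeneracy one step at a time is globally optimal. We then find the least number of steps that takes a gas from phase-space density $D_0$ to reduced temperature $\theta$ with a prescribed atom loss. It is the sum of an explicit multiple of $\ln(1/D_0)$ and a quantum term, which is bounded for bosons. For fermions the quantum term is the iterated logarithm $\log^*(1/\theta)$ if the total energy is selected. Otherwise it is $K\theta^{-b}$, where $b$ is the density-of-states exponent of the unselected energy and $K$ is explicit. In a harmonic trap, the best $n$ momentum cuts give $T\propto n^{-2/3}$, whereas the best $n$ energy cuts make $1/T$ a tower of exponentials. Both laws extend to traps that are not power laws.

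## I. Introduction

Evaporation is the standard route to quantum degeneracy in atomic gases [1,2]. It consumes both atoms and collisions, and a good protocol must economize on each. Kinetic theory describes this competition [3]. Ramps are usually optimized numerically within it, often by maximizing an instantaneous efficiency [4–6].

A simpler description alternates truncation with complete rethermalization [7,8]. For a classical beam, Lahaye and Guéry-Odelin used it to count the steps needed at a constant truncation parameter [9]. Arvizu-Velazquez *et al.* extended it to quantum statistics in five geometries, using a momentum cut, and reported that degenerate fermions heat up [10]. A revised version of their work cuts the total energy, finds continued cooling, and includes anharmonic traps [11]. Both versions follow evaporation trajectories numerically, without determining the best that the model allows.

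This question is most delicate for fermions. An early model suggested an obstruction at $\mu/T$ of order one [12], while other studies found that Pauli blocking slows cooling without stopping it [5,13]. Removing atoms from inside the Fermi sea causes heating [14]. For repeated filtering in an optical lattice, Popp *et al.* found that the entropy per particle is roughly squared in each cycle [15]. Selecting only part of the energy is known to reduce the classical efficiency [2,16], and quantitative forms of the third law bound cooling in general settings [17].

Here we give matching upper and lower bounds on the number of steps, from the dilute regime to arbitrarily deep degeneracy. The lower bounds hold for every sequence of filters, including partial and multi-band ones. To our knowledge, the quantum optimality theorem and the two fermionic laws are new. All results are analytical statements about the ideal-gas, cut-and-rethermalize model.

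Section II introduces the thermodynamic variables. Section III derives the recurrences and the optimal protocol. Section IV counts the steps, and Sec. V concludes. The longer estimates are in the appendices.

## II. Thermodynamics of trapped ideal gases

### A. Semiclassical distributions and the selected energy

We set $k_B=1$ and split the one-particle energy as $\epsilon=u+v$, where $u$ is the part on which the evaporation acts. For the cases in Table I, the number of states is

$$
d\Omega=A\,\frac{u^{a-1}}{\Gamma(a)}\frac{v^{b-1}}{\Gamma(b)}\,du\,dv,\qquad s=a+b. \tag{1}
$$

We allow any $a>0$ and $b\ge0$ with $s>1$. The value $b=0$ means $v\equiv0$, that is, selection of the total energy. The index $s$ is that of Ref. [10].

**Table I.** Exponents, and the lowest reduced temperature of a Fermi gas after $n\gg1$ steps (Sec. IV). HO denotes harmonic oscillator.

| Trap | Selected energy | $s$ | $b$ | Optimal $T/T_F$ |
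|---|---|---|---|---|
| Any power law | total | $s$ | $0$ | inverse tower |
| 3D box | kinetic | $3/2$ | $0$ | inverse tower |
| 2D box + 1D HO | kinetic | $2$ | $1/2$ | $\propto n^{-2}$ |
| 1D box + 2D HO | kinetic | $5/2$ | $1$ | $\propto n^{-1}$ |
| 3D HO | kinetic | $3$ | $3/2$ | $\propto n^{-2/3}$ |
| 3D HO | one axis | $3$ | $2$ | $\propto n^{-1/2}$ |
| Quadrupole | kinetic | $9/2$ | $3$ | $\propto n^{-1/3}$ |

The equilibrium occupation is $f=\varphi(\alpha-\epsilon/T)$ with $\alpha=\mu/T$. Here $\varphi(t)$ equals $e^t$, $1/(e^{-t}-1)$ or $1/(e^{-t}+1)$ for Maxwell–Boltzmann (MB), Bose–Einstein (BE) or Fermi–Dirac (FD) statistics. Define

$$
g_0=\varphi,\qquad g_r(t)=\frac1{\Gamma(r)}\int_0^\infty x^{r-1}\varphi(t-x)\,dx,\qquad g_{r-1}=g_r'\quad(r>0).
$$

Then $N=AT^sg_s(\alpha)$ and $E=sAT^{s+1}g_{s+1}(\alpha)$. A condensed Bose gas has $\alpha=0$ and $N_c$ additional atoms at zero energy.

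Integration by parts shows that $\Gamma(r)g_{r-1}$, $\Gamma(r+1)g_r$ and $\Gamma(r+2)g_{r+1}$ are consecutive moments of the positive weight $x^{r-1}\varphi'(t-x)$. The Cauchy–Schwarz inequality therefore gives

$$
(r+1)\,g_{r+1}g_{r-1}>r\,g_r^2\qquad(r>0). \tag{2}
$$

### B. The degeneracy parameter

Rethermalization conserves $N$ and $E$, so we measure progress by

$$
D=\frac{s^sN^{s+1}}{A\,E^s}. \tag{3}
$$

In the normal phase $D=g_s^{s+1}/g_{s+1}^s$, which increases with $\alpha$ by Eq. (2). For MB statistics, $D=e^\alpha$ is the peak phase-space density.

Bosons condense at $D_c=\zeta(s)^{s+1}/\zeta(s+1)^s$. Beyond this point $D=D_c\,\theta^{-s(s+1)}$, with $\theta=T/T_c$.

For fermions we write $\theta=T/\epsilon_F$, where $\epsilon_F=[\Gamma(s+1)N/A]^{1/s}$. Here $D$ is bounded by its ground-state value

$$
G=\frac{(s+1)^s}{\Gamma(s+1)} .
$$

The Sommerfeld expansion $g_r=\frac{\alpha^r}{\Gamma(r+1)}\big[1+\frac{\pi^2r(r-1)}{6\alpha^2}+O(\alpha^{-4})\big]$ motivates a variable $\tau>0$, defined by the first of the relations

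$$
\ln\frac GD=\frac{\pi^2}{6}s(s+1)\tau^2,\qquad \tau=\theta\,[1+O(\theta^2)]=\alpha^{-1}[1+O(\alpha^{-2})]. \tag{4}
$$

## III. Evaporative cooling

### A. Filtering protocol

A *step* keeps a fraction $\chi(u)\in[0,1]$ of the atoms with selected energy $u$ and lets the survivors rethermalize. The filter $\chi$ is any measurable function that leaves a nonzero number and energy. Primes on state variables denote values after the step, and $\ell=\ln(N/N')$ is its loss. A *cut* at $c$ is the filter $\chi=\mathbf 1_{u\le c}$.

By scale invariance we may set $T=1$ before each step. Integrating over $v$ gives the number of atoms per unit $u$ and their mean total energy:

$$
q(u)=\frac{A\,u^{a-1}}{\Gamma(a)}g_b(\alpha-u),\qquad 
\bar\epsilon(u)=u+b\,\frac{g_{b+1}(\alpha-u)}{g_b(\alpha-u)} .
$$

The recurrences are

$$
N'=\int_0^\infty\chi q\,du+\chi(0)N_c,\qquad E'=\int_0^\infty\chi\,\bar\epsilon\,q\,du . \tag{5}
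$$

For a cut with $a=3/2$ these are the recurrences of Ref. [10], with one correction. The classical factor $C_{\rm trap}=1+3/(2s)$ given there must be replaced by $1$, since $E'\to E$ as $c\to\infty$.

For $b>0$, Eq. (2) implies

$$
\frac{d\bar\epsilon}{du}=1-b+b\,\frac{g_{b+1}g_{b-1}}{g_b^2}>\frac1{b+1}, \tag{6}
$$

and for $b=0$ the slope is one. Given a filter on a normal gas, choose the cut with the same $N'$. Then

$$
\int(\chi-\mathbf 1_{u\le c})\,[\bar\epsilon(u)-\bar\epsilon(c)]\,q\,du\ge0,
$$

because the integrand is nonnegative. Hence *at fixed loss, a cut gives the smallest $E'$ and the largest $D'$*. This is the usual bathtub argument [18].

Along the family of cuts,

$$
\partial_c\ln D'=q(c)\left[\frac{s+1}{N'}-\frac{s\,\bar\epsilon(c)}{E'}\right]. \tag{7}
$$

For $c>E/N$, every removed atom has more than the mean energy, so $E'/N'\le E/N$. Using $\bar\epsilon(c)\ge c$ and integrating Eq. (7) from $c$ to infinity gives

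$$
\ln\frac{D'}{D}\ge\left(\frac{s\,c\,N}{E}-s-1\right)\ell\qquad(c>E/N). \tag{8}
$$

This also holds in the presence of a condensate.

### B. The optimal protocol

Let $M(D)=\sup_\chi D'$, defined for bosons on $D<D_c$. By Eq. (8), $M(D)>D$. The best single step will also be the best part of a long sequence if $M$ is increasing, which we now prove.

**Total-energy selection.** Let $b=0$. Since $\varphi(\alpha-u)$ decreases with $u$, a cut gives $E'/N'<sc/(s+1)$. By Eq. (7), $D'$ then increases as $c$ is lowered. Inserting the same inequality in Eq. (3), and separately taking $c\to0$, we find

$$
G\varphi(\alpha-c)\le D'\le G\varphi(\alpha)=M(D). \tag{9}
$$

Thus $M$ is continuous and increasing.

**Partial selection.** Let $b>0$. As $c\to0$, $N'\to0$ while $E'/N'\ge\bar\epsilon(0)>0$, so $D'\to0$. Expression (7) is negative for $c>(s+1)E/(sN)$. The maximizing cuts therefore lie in a compact interval, locally uniformly in $\alpha$. It follows that $M$ is continuous and that each maximizer satisfies

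$$
\bar\epsilon(c)=\frac{s+1}{s}\,\frac{E'}{N'} . \tag{10}
$$

Put $I_k=\int_{u\le c}\epsilon^k\varphi'(\alpha-\epsilon)\,d\Omega$, so that $\partial_\alpha N'=I_0$ and $\partial_\alpha E'=I_1$. With the temperature restored, $N'$ and $E'$ are homogeneous in $(T,c)$ of degrees $s$ and $s+1$ at fixed $\alpha$. Euler's identity gives

$$
I_1=sN'-c\,q(c),\qquad I_2=(s+1)E'-c\,\bar\epsilon(c)\,q(c).
$$

Under condition (10), these yield $I_2=\bar\epsilon(c)I_1$. Since $I_1^2<I_0I_2$, we obtain $I_1<\bar\epsilon(c)I_0$, and so

$$
\partial_\alpha\ln D'=\frac{s}{E'}\,[\bar\epsilon(c)I_0-I_1]>0 .
$$

Now maximize $D'$ jointly over $c$ and $\alpha\in[\alpha_1,\alpha_2]$. The maximum satisfies Eq. (10), so it can occur only at $\alpha=\alpha_2$. Hence $M$ is increasing.

By induction, every protocol obeys $D_n\le M^n(D_0)$ as long as the iterates stay in the domain of $M$. For $b>0$ the maximizing cuts attain this bound. For $b=0$, continuity shows that deep cuts approach it arbitrarily closely. We have proved the following.

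**Theorem 1.** *For each of the three statistics, let $D_f>D_0$ be a target, with $D_f<D_c$ for bosons and $D_f<G$ for fermions. Among all sequences of filters, the least number of steps giving $D_n>D_f$ is exactly the least $n$ with $M^n(D_0)>D_f$.*

For energy selection, the optimal recursion thus has the closed form $D_{i+1}=G\varphi(\alpha_i)$. It is approached only by discarding almost every atom, so we next impose a limit on the loss.

## IV. Results and discussion

### A. Classical regime

Consider an MB gas cut at $c=\eta T$. Let $P(a,\eta)$ be the regularized lower incomplete gamma function. Then $\ell=-\ln P(a,\eta)$, and the survivors have mean selected energy $\bar u=aP(a+1,\eta)/P(a,\eta)$. The gain is a function of the loss:

$$
\ln\frac{D'}D=\Psi(\ell)=-\ell-s\ln\frac{\bar u+b}{s},\qquad 
\Psi'(\ell)=s\,\frac{\eta+b}{\bar u+b}-s-1 . \tag{11}
$$

The ratio $\bar u/\eta<1$ is the mean of a density proportional to $t^{a-1}e^{-\eta t}$ on $[0,1]$, so it decreases with $\eta$. Hence $d\bar u/d\eta<\bar u/\eta$, which implies $(\eta+b)\,d\bar u/d\eta<\bar u+b$. Thus $\Psi'$ increases with $\eta$ and decreases with $\ell$.

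The function $\Psi$ is therefore strictly concave. It is bounded above, with $\Psi(0)=0$ and $\Psi'(0^+)=\infty$. By Jensen's inequality, the largest gain from $n$ filters with total loss $\Lambda$ is exactly $n\Psi(\Lambda/n)$. The constant-$\eta$ ramps considered in Ref. [9] are thus optimal for a classical gas.

If we allow a loss $\lambda>0$ per unit gain, the best gain per step is

$$
\gamma(\lambda)=\max\{\Psi(\ell):\ \ell\le\lambda\Psi(\ell)\}>0. \tag{12}
$$

We denote the maximizer by $\ell_\lambda$.

### B. Degenerate regime

**Bosons.** In a condensed gas, a cut with $c\to0$ keeps the whole condensate and sends $E'\to0$. One step therefore reaches any $\theta>0$ and loses at most the thermal cloud.

**Fermions with $b=0$.** Equations (4) and (9) give, for every filter,

$$
\tau'^2\ge\frac{6\ln(1+e^{-\alpha})}{\pi^2s(s+1)} .
$$

Hence $1/\tau'\le e^{1/\tau}$ for small $\tau$. Conversely, the cut $c=\alpha-\sqrt\alpha$ gives $\ln(G/D')\le e^{-\sqrt\alpha}$ by Eq. (9). For small $\tau$ this implies

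$$
\tau'^{-1/3}\ge\exp(\tau^{-1/3}).
$$

This cut keeps $N'\ge A\varphi(\sqrt\alpha)\,c^s/\Gamma(s+1)$ atoms, so $\ell=O(\tau^{1/2})$. The total loss of the whole sequence, started at $\tau_0$, is $O(\tau_0^{1/2})$.

Let $\log^*x$ be the number of times the logarithm must be applied to $x$ to reach a value at most one. The two bounds show that $\log^*(1/\theta)+O(1)$ steps are necessary and sufficient to reach $\theta$ from a fixed, sufficiently cold state.

The lower bound is robust. Any filter $\chi(\mathbf r,\mathbf p)$ leaves occupations $F\le\varphi(\alpha)$. The entropy per particle after it therefore satisfies

$$
\sigma'\ge-\frac1{N'}\int F\ln F\,d\Omega\ge\ln(1+e^{-\alpha}).
$$

Since $\sigma\sim\pi^2s/(3\alpha)$ at low temperature, $\sigma'\ge\frac12e^{-C/\sigma}$. The $\log^*$ bound thus survives arbitrary phase-space filters. It also survives any intermediate operation that conserves $N$ and does not lower the entropy, such as transfers among the traps of Table I.

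**Fermions with $b>0$.** Write $c=\alpha-y$. The atoms removed, and their energy measured from $\mu$, are

$$
\begin{aligned}
\Delta N&=\frac A{\Gamma(a)}\int_{-\infty}^y(\alpha-t)^{a-1}g_b(t)\,dt,\\
\Delta E-\alpha\Delta N&=\frac A{\Gamma(a)}\int_{-\infty}^y(\alpha-t)^{a-1}\,[\,b\,g_{b+1}(t)-t\,g_b(t)\,]\,dt .
\end{aligned} \tag{13}
$$

For large $\alpha$, the second integral is governed by

$$
\Phi_b(y)=\int_{-\infty}^y(b\,g_{b+1}-t\,g_b)\,dt=(b+1)g_{b+2}(y)-y\,g_{b+1}(y).
$$

We have $\Phi_b'=-g_bh$, where $h(y)=y-b\,g_{b+1}(y)/g_b(y)$. By Eq. (6), $h'>1/(b+1)$, and $h(0)<0$. Hence $h$ has a single zero $y_b>0$. The function $\Phi_b$ rises from zero to its maximum $\kappa_b=\Phi_b(y_b)$ and then falls to $-\infty$.

Appendix A shows that the optimal cut tends to $\mu-y_bT$, loses $\ell=O(\tau^{b+1})$, and gives

$$
\tau'^{-b}=\tau^{-b}+\frac1K+O(\tau+\tau^b),\qquad 
K=\frac{\pi^2\,\Gamma(a)}{3b\,\kappa_b\,\Gamma(s)} . \tag{14}
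$$

For small $\tau$, each increment exceeds $1/(2K)$. The errors over $n$ steps then sum to $O(n^{1-1/b}+\ln n)$. By Theorem 1 and Eq. (4), reaching $\theta$ from a fixed cold state takes

$$
K\theta^{-b}+O\!\left(\theta^{1-b}+\ln(1/\theta)\right)
$$

steps. Since $\ell=O(\tau-\tau')$, the total loss is $O(\tau_0)$.

The exponent has a geometric origin. A cut near $u=\mu$ touches only a fraction of order $\theta^b$ of the Fermi surface. Lowering it further also removes atoms with small $v$ from deep inside the sea.

This clarifies the heating discussed in Ref. [10]. For $b=0$, no cut raises $T$ or $T/T_F$, by Eq. (7). For $b>0$ and low temperature, a cut at fixed depth $y$ lowers $T/T_F$ if $\Phi_b(y)>0$ and raises it if $\Phi_b(y)<0$. Within this model, the heating is avoidable and sets no temperature floor.

### C. Minimal number of cuts

The classical and degenerate costs add, as shown in Appendix B. This gives the main result.

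**Theorem 2.** *Fix $a$, $b$ and $\lambda,\delta>0$. Let a Bose or Fermi gas start at $0<D_0\le1$. Let $n_{\min}$ be the least number of steps, over all filters, that reaches a reduced temperature at most $\theta\le1/2$ while keeping at least $e^{-\delta}D_0^{\lambda}N_0$ atoms. Then*

$$
n_{\min}=\frac{\ln(1/D_0)}{\gamma(\lambda)}+
\begin{cases}
O(1), & \text{BE},\\[2pt]
\log^*(1/\theta)+O(1), & \text{FD},\ b=0,\\[2pt]
K\theta^{-b}+O\!\left(\theta^{1-b}+\ln\frac1\theta\right), & \text{FD},\ b>0 .
\end{cases} \tag{15}
$$

*The implied constants depend only on $a,b,\lambda,\delta$.*

The allowed atom loss affects only the classical coefficient and the error terms. Arbitrarily deep degeneracy can be reached at the optimal rate with an arbitrarily small extra loss $\delta$.

### D. Beyond power-law traps

The fermionic laws do not require scale invariance. Let $U(\mathbf r)\ge0$ be a potential for which $W(v)=\mathrm{Vol}\{U\le v\}$ grows at most polynomially and satisfies

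$$
W(v)\sim\frac{w\,v^b}{\Gamma(b+1)}\quad(v\to0),\qquad w,b>0 .
$$

A nondegenerate minimum gives $b=3/2$, whatever the anharmonicity. Write $\rho_1(u)=2\pi(2m)^{3/2}\sqrt u/(2\pi\hbar)^3$. The density of states $\rho(\epsilon)=\int_0^\epsilon\rho_1(\epsilon-v)\,dW(v)$ is continuous and positive for $\epsilon>0$. Appendix C proves the following.

**Theorem 3.** *For a Fermi gas in such a trap:*

*(i) Every infinite sequence of kinetic-energy filters whose Fermi energy tends to $\epsilon_\infty>0$ satisfies*

$$
\liminf_{n\to\infty}\,n\,T_n^{\,b}\ \ge\ \frac{\pi^2\rho(\epsilon_\infty)}{3b\,\kappa_b\,w\,\rho_1(\epsilon_\infty)} . \tag{16}
$$

*From a sufficiently cold state, the cuts $c=\mu-y_bT$ keep a positive fraction of the atoms and attain this value as a limit.*

*(ii) Suppose total-energy filters are used and a fixed fraction in $(0,1)$ of the atoms must be kept. From a fixed, sufficiently cold state, the least number of steps needed to reach $\theta$ is $\log^*(1/\theta)+O(1)$.*

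## V. Conclusions

We have identified the optimal protocols of the cut-and-rethermalize model and determined how many steps they need. In the classical regime, the cost is logarithmic in the initial phase-space density. In the degenerate regime, it depends on the statistics and on the exponent $b$ of the unselected energy. Bosons need a bounded number of steps. Fermions need an iterated logarithm when $b=0$ and a power of $T_F/T$ otherwise. Two selection rules in the same trap can therefore have entirely different limits.

These results count complete rethermalizations and do not measure time. Rethermalization slows in a degenerate Fermi gas [5,19], and background loss adds heating [14]. The semiclassical description also fails once $T$ approaches the level spacing, which the tower law would reach within a few steps. Finally, a momentum cut is taken to be fast compared with the motion in the trap. Combining the step counts with these effects is a natural next problem.

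## Appendix A: The optimal partial cut of a Fermi gas

Let $b>0$, $T=1$ and $\alpha\to\infty$. For bounded $y$, Eq. (13) gives

$$
\Delta N=O(\alpha^{a-1}),\qquad 
\Delta E-\alpha\Delta N=\frac{A\alpha^{a-1}}{\Gamma(a)}\,[\Phi_b(y)+O(\alpha^{-1})].
$$

Both $\Delta N/N$ and $\Delta E/E$ are $O(\alpha^{-b-1})$. Also $(s+1)E/(sN)=\alpha+O(\alpha^{-1})$ and $s/E=\Gamma(s+2)[1+O(\alpha^{-2})]/(A\alpha^{s+1})$. Expanding Eq. (3),

$$
\begin{aligned}
\ln\frac{D'}D&=\frac sE\left[\Delta E-\frac{(s+1)E}{sN}\Delta N\right]+O(\alpha^{-2b-2})\\
&=\frac{\Gamma(s+2)}{\Gamma(a)}\,\alpha^{-b-2}\,[\Phi_b(y)+O(\alpha^{-1}+\alpha^{-b})].
\end{aligned} \tag{A1}
$$

It remains to locate the maximizer $c=\alpha-y$. It obeys $c\le(s+1)E/(sN)=\alpha+O(\alpha^{-1})$. It also obeys $D<D'<G$, so $D'\to G$.

First, $y=o(\alpha)$. Otherwise $c/\alpha\to x<1$ along a subsequence, and there are two cases.

- If $x>0$, the filtered distribution, with energies divided by $\alpha$, tends to the indicator of $\{u\le x,\ u+v<1\}$. For $b>0$ this is not a filled Fermi sea, so $\lim D'<G$.
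- If $x=0$, then $N'=o(\alpha^s)$ while $E'/N'\ge\bar\epsilon(0)\sim b\alpha/(b+1)$, so $D'\to0$.

Both contradict $D'\to G$.

Next, the right side of Eq. (10) equals $\epsilon_F'(G/D')^{1/s}=\epsilon_F'+O(\alpha^{-1})$. The left side is $\alpha-h(y)$, and $\epsilon_F=\alpha+O(\alpha^{-1})$. Therefore

$$
h(y)=\epsilon_F-\epsilon_F'+O(\alpha^{-1}).
$$

By Eq. (13),

$$
0\le\epsilon_F-\epsilon_F'\le\epsilon_F\frac{\Delta N}{N}=O\!\left(\alpha^{-b}(1+|y|)^{b+1}\right)=o(1+|y|).
$$

Since $|h(y)|\ge|y-y_b|/(b+1)$, the depth $y$ is bounded. The same relations then give $y=y_b+O(\alpha^{-1}+\alpha^{-b})$. Equations (4) and (A1) now yield

$$
\tau'^2=\tau^2\left\{1-\frac{6\,\Gamma(s)}{\pi^2\Gamma(a)}\,\tau^b\,[\kappa_b+O(\tau+\tau^b)]\right\}.
$$

Raising this to the power $-b/2$ gives Eq. (14).

## Appendix B: Proof of Theorem 2

Put $L=\ln(1/D_0)$ and $\gamma=\gamma(\lambda)$, and let $d>0$ be a sufficiently small constant. For $D\le d$, the occupation is $e^{\alpha-\epsilon}[1+O(D)]$, uniformly in $\epsilon$. For every filter, $\ell$ and $\ln(D'/D)$ therefore differ from their MB values by $O(D)$.

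**Lower bound.** Let $p_1=\Psi'(\ell_\lambda)\ge0$ and $p_0=\gamma-p_1\ell_\lambda$. Strict concavity gives $p_0>0$. By Eq. (12), either $p_1=0$ or $\ell_\lambda=\lambda\gamma$, so $p_0=\gamma(1-\lambda p_1)$. The tangent to $\Psi$ at $\ell_\lambda$ gives

$$
\ln(D'/D)\le p_0+p_1\ell+C_1D\qquad(D\le d).
$$

To absorb the last term, set $V(D)=\ln D-C_2D$ with $C_2=C_1/(e^{p_0}-1)$, and take $d<1/C_2$. We claim that

$$
V(D')-V(D)\le p_0+p_1\ell . \tag{B1}
$$

If $D'\ge e^{p_0}D$, this follows from $C_2(D'-D)\ge C_1D$. If $D\le D'<e^{p_0}D$, the left side is at most $p_0$. If $D'<D$, it is negative.

Let $k$ be the first index with $D_k>d$. If $k=0$, then $L=O(1)$. Otherwise $D_k\le M(d)$. Summing Eq. (B1), with total loss at most $\lambda L+\delta$, gives $L-O(1)\le kp_0+p_1\lambda L$. In both cases $k\ge L/\gamma-O(1)$.

For fermions, $D_k$ is at most the fixed constant $\max\{1,M(d)\}<G$. Theorem 1 and Sec. IV B then bound the number of remaining steps from below by the second term of Eq. (15).

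**Upper bound.** We use three stages.

1. While $D\le d$, apply the cut with classical loss $\ell_\lambda$. Each step gains $\gamma+O(D)\ge\gamma/2$, so $\sum_iD_i=O(d)$ over this stage. It lasts $k\le L/\gamma+O(1)$ steps. If $k>0$, its loss is at most
$$
k\ell_\lambda+O(d)\le\lambda\ln(D_k/D_0)+O(d)\le\lambda L .
$$
The last inequality holds for small $d$ because $D_k=O(d)$.

2. Pass beyond a fixed value $D_2$, with $D_2<G$ for fermions. On $[d,D_2]$, the ratio $E/(NT)$ is bounded. By Eq. (8), a large fixed $c/T$ ensures both $\ell\le\delta/4$ and $\ln(D'/D)\ge(4/\delta)\ln(D_2/d)\,\ell$. By compactness, $\ell$ also has a positive lower bound. This stage therefore takes $O(1)$ steps. All steps before the last lose at most $\delta/4$ in total, and so does the last.

3. Apply the protocols of Sec. IV B. Choose $D_2$, depending only on $a,b,\delta$, so that their total loss is at most $\delta/2$. For bosons, this means a condensate fraction of at least $e^{-\delta/2}$.

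Adding the three stages gives Eq. (15).

## Appendix C: Proof of Theorem 3

We work in fixed units. Let $X=E-E_{\rm gs}(N)$ be the energy above the ground state. For $\epsilon_F$ in a compact subset of $(0,\infty)$, continuity of $\rho$ gives the leading Sommerfeld relations

$$
X=\frac{\pi^2}6\rho(\epsilon_F)T^2[1+o(1)],\qquad \mu=\epsilon_F+o(T). \tag{C1}
$$

**Part (i).** The sequences $N_n$ and $E_n$ are nonincreasing and converge, so $\Delta N\to0$ and $T_n$ converges. We may assume $T_n\to0$, since otherwise Eq. (16) is trivial. Because $dE_{\rm gs}/dN=\epsilon_F$, the mean value theorem gives

$$
X-X'=\int(1-\chi)(\epsilon-\mu+t_0)f\,d\Omega,\qquad t_0=O(\Delta N)+o(T). \tag{C2}
$$

With $z=\mu-u$, define

$$
J(u,t)=\int(v-z+t)\,\varphi\!\left(\frac{z-v}T\right)dW(v),\qquad 
Q(t)=\int\rho_1(u)\,[J(u,t)]_+\,du ,
$$

where $x_\pm=\max(\pm x,0)$. Since $\chi$ depends only on $u$, we have, for any $t$,

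$$
X-X'\le Q(t)-(t-t_0)\Delta N . \tag{C3}
$$

Put $H=T+|t|$, assumed small. The positive part of the integrand of $J$ is at most $CH\min\{1,e^{(z-v)/2T}\}$. By the assumptions on $W$, its integral is at most $CH(z_++T)^be^{-z_-/2T}$. For $z\ge4|t|$, the range $v\le z/2$ contributes at most $-zW(z/2)/8\le-z^{b+1}/C$. Thus $J<0$ once $z$ exceeds a fixed multiple of $H$, and

$$
Q(t)\le CH^{b+2}. \tag{C4}
$$

For $z=yT$ and $t=xT$, the behavior of $W$ at zero gives $T^{-b-1}J\to w\,[b\,g_{b+1}(y)-(y-x)g_b(y)]$. The preceding bounds justify dominated convergence, so

$$
\frac{Q(xT)}{T^{b+2}}\to w\rho_1(\epsilon_\infty)\int[b\,g_{b+1}-(y-x)g_b]_+\,dy . \tag{C5}
$$

The last integral is continuous in $x$ and equals $\kappa_b$ at $x=0$.

Fix a small $\xi>0$. If $\Delta N>\xi T$, take $t=t_0+\Delta N$ in Eq. (C3). Equation (C4) then gives $X-X'\le C_\xi\Delta N^{b+2}-\Delta N^2$, which is negative for large $n$. If $\Delta N\le\xi T$, take $t=t_0\le C\xi T$ and use Eq. (C5), noting that $Q$ is nondecreasing. Since $\xi$ is arbitrary,

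$$
X-X'\le w\rho_1(\epsilon_\infty)\,T^{b+2}\,[\kappa_b+o(1)] . \tag{C6}
$$

With Eq. (C1), this bounds each increment of $X^{-b/2}$ by

$$
\left(\frac{\pi^2\rho}{6}\right)^{-b/2}\frac{3b\,\kappa_b\,w\rho_1}{\pi^2\rho}+o(1),
$$

where $\rho$ and $\rho_1$ are evaluated at $\epsilon_\infty$. Summation proves Eq. (16).

For the cut at $\mu-y_bT$, we have $\Delta N=O(T^{b+1})$ and $t_0=o(T)$. Equation (C2) then gives $X-X'=w\rho_1(\mu)T^{b+2}[\kappa_b+o(1)]$. In particular $\Delta N=O(\sqrt X-\sqrt{X'})$, so the total loss is $O(T_0)$ and $\epsilon_F$ stays in a compact range. Hence $T_n\to0$, Eq. (C6) holds with equality, and the limit is attained.

**Part (ii).** For any occupation $0\le F\le1$, the variational principle for the ground state gives

$$
X=\min_\nu\int|\epsilon-\nu|\,|F-\mathbf 1_{\epsilon<\nu}|\,d\Omega ,
$$

with the minimum at $\nu=\epsilon_F$. The limit on the loss keeps $\epsilon_F$ in a compact range, and $T$ and $\mu$ stay bounded above.

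Every filter leaves $1-F\ge1-\varphi(\mu/T)$, so $X'\ge C^{-1}e^{-C/T}$. For the cut $c=\mu-\sqrt{\mu T}$, choosing $\nu=c$ gives $X'\le Ce^{-\sqrt{\mu/T}}$, with loss $O(\sqrt T)$. By Eq. (C1), these are one-step bounds of the same form as in Sec. IV B. Iterating them gives $\log^*(1/\theta)+O(1)$ steps.
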